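# A Short Proof of Equilibrium Collapse through Risk Aversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazumdar, Panaganti and Shi showed that no-regret learning finds a risk-averse quantal response equilibrium (RQE) in every matrix game whose players are sufficiently risk-averse and boundedly rational. Their main theorem says that averaging any coarse correlated equilibrium of an auxiliary game gives an RQE. We prove this theorem, including its boundary case, with one chain of five inequalities and one line of algebra. The chain bounds a player's gain from deviating by the difference of two Jensen gaps, so Nash equilibria of the auxiliary game are never needed. The same bound gives the $n$-player extension and a finite-time guarantee. We also show that the theorem's threshold cannot be lowered in general.

**Keywords:** risk-aversion, quantal response, coarse correlated equilibria, no-regret learning, equilibrium collapse.

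## 1 Introduction

Learning algorithms that share an environment face a problem of equilibrium computation. No-regret learning is a simple and decentralized way to approach it, but in general it reaches only a coarse correlated equilibrium (CCE). It is therefore useful to know when CCE *collapse*, meaning that the players' average strategies form an equilibrium that needs no correlation.

Mazumdar, Panaganti and Shi [8] found that collapse can come from the players' behavior, whatever the payoffs. Their players are risk-averse and boundedly rational, and the resulting solution concept is the risk-averse quantal response equilibrium (RQE). They pair each player with a fictitious adversary and prove that CCE of the enlarged game collapse to RQE when $\epsilon_1\epsilon_2\ge\xi_1\xi_2$. Here $\epsilon_i$ measures bounded rationality, and $\xi_i$ decreases as risk aversion grows.

In this paper we derive their theorem from a single estimate. Given a CCE, let $g_i$ be the most that player $i$ can gain by deviating from the average profile. Let $\delta_i$ be the Jensen gap of her regularizer, which measures how much her strategy fluctuates. If $j$ is her opponent, then

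$$g_i\le \xi_i\delta_j-\epsilon_i\delta_i .$$

So a player can gain only if her opponent fluctuates more than she does, on the scale set by $\xi_i$ and $\epsilon_i$. When $\epsilon_1\epsilon_2\ge\xi_1\xi_2$, the two estimates force both gains to vanish.

**Contributions:** Section 2 recalls the model. Section 3 states the main theorem of [8] and gives its complete proof, using no outside result except Jensen's inequality. Section 4 records the consequence for Markov games. Appendix A treats unbounded penalties, approximate CCE and $n$ players, and Appendix B shows that the threshold is sharp. We do not revisit the action-dependent model or the sample complexity bound of [8].

### 1.1 Related Works

We first compare the proof with earlier arguments and say where its ingredients come from.

**Computational tractability of RQE.** The only earlier proof we know is that of [8, Appendices A.1–A.2]. It proceeds in four stages.

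1. It bounds the expected losses of the four agents by Jensen's inequality.
2. It bounds a weighted sum of these losses from both sides to obtain an equality.
3. It splits this equality into four, which shows that the mean of the CCE is a Nash equilibrium of the auxiliary game.
4. A separate proposition converts that Nash equilibrium into an RQE.

We keep the uses of Jensen's inequality and a weighted sum. The two-sided bound, the four equalities, the auxiliary Nash equilibrium and the conversion are all removed. They are unnecessary because a player's CCE inequality and her adversary's bound the *same* expected loss from opposite sides, so its value never has to be identified.

**Equilibrium collapse.** Joining two regret inequalities in this way is the familiar no-regret proof of the minimax theorem; see Freund and Schapire [4]. Combining Jensen's inequality with a weighted sum of losses is the method of Even-Dar, Mansour and Nadav [2] for socially concave games. Their theorem could replace stages 1–3 above, but this would move the work into a citation and leave stage 4. Related results are known for zero-sum polymatrix games [1] and on uniqueness of CCE in strictly socially concave games [6, 10]. Our contribution is to apply the minimax argument to each player–adversary pair and keep its error as a difference of Jensen gaps.

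**Risk-averse multi-agent reinforcement learning.** Zhang and Mazumdar [11, 12] study the auxiliary game through monotonicity. For the two standard examples in Corollary 2 below, they obtain uniqueness of the RQE under the weaker condition $16\epsilon_1\epsilon_2>\xi_1\xi_2$. That analysis uses second derivatives and the conversion proposition of [8], and it concerns uniqueness, stability and particular algorithms rather than arbitrary CCE. Gonzales et al. [5] study the learning of these equilibria with linear function approximation.

**Notations:** We write $\Delta_m$ for the probability simplex in $\mathbb R^m$. A hat denotes a mean, so $\hat z=\mathbb E z$. Jensen's inequality is used in its finite-dimensional form: if $\varphi$ is real-valued and convex on a convex set $C\subseteq\mathbb R^m$, $z$ takes values in $C$, and $z$ and $\varphi(z)$ are integrable, then $\hat z\in C$ and $\varphi(\hat z)\le\mathbb E\varphi(z)$.

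## 2 Matrix Games

We use the aggregate risk-aversion model of [8]. There are $n$ players, and player $i$ chooses a mixed strategy $\pi_i\in\Delta_{A_i}$. The other players' strategies form a vector $\pi_{-i}\in\mathcal P_{-i}=\prod_{j\ne i}\Delta_{A_j}$. Player $i$ has an arbitrary payoff matrix $R_i$, with one row for each of her actions and one column for each coordinate of $\pi_{-i}$.

### 2.1 Risk-Aversion in Matrix Games

A risk-averse player evaluates her strategy against a worst-case replacement $p_i$ for $\pi_{-i}$, which is charged a penalty $D_i(p_i,\pi_{-i})$. This is the dual form of a convex risk measure [3]. Her cost is

$$f_i(\pi_i,\pi_{-i})=\sup_{p_i\in\mathcal P_{-i}}\big\{-\pi_i^TR_ip_i-D_i(p_i,\pi_{-i})\big\}.$$

### 2.2 Bounded Rationality in Matrix Games

Quantal responses [9] are modeled by a strictly convex regularizer $\nu_i$ with weight $\epsilon_i>0$. The regularized cost is

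$$f_i^{\epsilon_i}(\pi_i,\pi_{-i})=f_i(\pi_i,\pi_{-i})+\epsilon_i\nu_i(\pi_i).$$

**Definition 1 (RQE).** A profile $\pi^*$ is an RQE if $f_i^{\epsilon_i}(\pi^*)\le f_i^{\epsilon_i}(x,\pi^*_{-i})$ for every player $i$ and every $x\in\Delta_{A_i}$.

In the main text, $D_i$ and $\nu_i$ are bounded Borel functions. This is automatic for real-valued convex functions on a polytope. Appendix A.1 checks that the same proof allows the value $+\infty$.

## 3 A Short Proof of Computational Tractability of RQE

In this section we state and prove the collapse theorem. The auxiliary game of [8] gives each player $i$ an adversary who chooses $p_i\in\mathcal P_{-i}$. For parameters $\xi_{i,j}>0$, the player and her adversary minimize, respectively,

$$
\begin{aligned}
J_i(\pi_i,\pi_{-i},p_i)&=-\pi_i^TR_ip_i-D_i(p_i,\pi_{-i})+\epsilon_i\nu_i(\pi_i),\\
\bar J_i(\pi_i,\pi_{-i},p_i)&=\pi_i^TR_ip_i+D_i(p_i,\pi_{-i})-\sum_{j\ne i}\xi_{i,j}\nu_j(\pi_j).
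\end{aligned}
$$

Note that $f_i^{\epsilon_i}=\sup_{p_i}J_i$. Also, $J_i+\bar J_i$ does not depend on $p_i$, so the adversary is a maximizer of $J_i$. Both CCE conditions can therefore be written in terms of $J_i$.

**Definition 2 (CCE).** A distribution $\sigma$ of $(\pi,p)$ is a CCE of the auxiliary game if no agent gains from a fixed deviation. That is, for all $i$, $x\in\Delta_{A_i}$ and $q\in\mathcal P_{-i}$,

$$\mathbb E_\sigma J_i(x,\pi_{-i},p_i)\ \ge\ \mathbb E_\sigma J_i(\pi_i,\pi_{-i},p_i)\ \ge\ \mathbb E_\sigma J_i(\pi_i,\pi_{-i},q).$$

For two players, we write $j$ for the opponent of $i$ and set

$$\xi_i=\xi_{i,j},\qquad H_i(q,\pi_j)=D_i(q,\pi_j)-\xi_i\nu_j(\pi_j).$$

The following is Theorem 3 of [8]. There, $\xi_i$ is the least constant $\xi_i^*$ that makes $H_i$ concave in $\pi_j$. Minimality plays no role, so we allow any such constant.

**Theorem 1.** *Let $n=2$. For $i=1,2$, suppose that $D_i$ is jointly convex and that $H_i(q,\cdot)$ is concave for every $q$. If*

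$$\epsilon_1\epsilon_2\ge\xi_1\xi_2,$$

*then for every CCE $\sigma$ of the four-player game, $\hat\pi=\mathbb E_\sigma[\pi]$ is an RQE.*

*Proof.* Define

$$g_i=f_i^{\epsilon_i}(\hat\pi)-\inf_x f_i^{\epsilon_i}(x,\hat\pi_j)\ge0,\qquad \delta_i=\mathbb E\,\nu_i(\pi_i)-\nu_i(\hat\pi_i)\ge0 .$$

For any deviations $x$ and $q$,

$$
\begin{aligned}
f_i^{\epsilon_i}(x,\hat\pi_j)
&\ge J_i(x,\hat\pi_j,\hat p_i) &&\text{($f_i^{\epsilon_i}$ is a supremum)}\\
&\ge \mathbb E\,J_i(x,\pi_j,p_i) &&\text{(Jensen for $D_i$)}\\
&\ge \mathbb E\,J_i(\pi_i,\pi_j,p_i) &&\text{(CCE, player $i$)}\\
&\ge \mathbb E\,J_i(\pi_i,\pi_j,q) &&\text{(CCE, adversary $i$)}\\
&\ge J_i(\hat\pi_i,\hat\pi_j,q)+\epsilon_i\delta_i-\xi_i\delta_j &&\text{(Jensen for $H_i$),}
\end{aligned}
\tag{1}
$$

where the last line uses $J_i(\pi_i,\pi_j,q)=-\pi_i^TR_iq-H_i(q,\pi_j)+\epsilon_i\nu_i(\pi_i)-\xi_i\nu_j(\pi_j)$. Taking the supremum over $q$ and the infimum over $x$ gives

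$$g_i\le\xi_i\delta_j-\epsilon_i\delta_i. \tag{2}$$

Hence $\epsilon_2g_1+\xi_1g_2\le(\xi_1\xi_2-\epsilon_1\epsilon_2)\,\delta_1\le0$, and so $g_1=g_2=0$. $\square$

Corollaries for particular risk measures and for finite-time learning are given in Appendix A.2. The $n$-player version is Theorem 2 in Appendix A.3.

## 4 Extension to Markov Games

As in [8], the result passes to finite-horizon Markov games one stage at a time. A Markov policy $\pi$ specifies a profile $\pi_h(s)$ for each step $h$ and state $s$. A backward recursion [8, Section 4.1] assigns to it stage payoff matrices $Q_{i,h}(\pi;s)$. We need only the fact that these matrices depend on $\pi$ solely through the steps after $h$.

The policy is an RQE of the Markov game if no player can lower her regularized cost at any $(h,s)$ by changing her policy at step $h$. Such a change leaves $Q_{i,h}$ fixed. The definition therefore says that each $\pi_h(s)$ is an RQE of the matrix game with payoffs $Q_{i,h}(\pi;s)$.

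**Corollary 1.** *Suppose the penalties and regularizers satisfy the hypotheses of Theorem 1 or Theorem 2. Working backward from the last step, let $\pi_h(s)$ be the players' mean profile in any CCE of the auxiliary game with payoffs $Q_{i,h}(\pi;s)$. Then $\pi$ is an RQE of the Markov game.*

*Proof.* The hypotheses do not involve payoffs, so each $\pi_h(s)$ is an RQE of its stage game. The choices made afterwards, at earlier steps, do not change that game. $\square$

## 5 Conclusion

The collapse of CCE to RQE follows from the minimax argument applied to each player and her adversary. The opponent's fluctuations add an error of at most $\xi_i\delta_j$, while the player's own regularizer supplies a margin of $\epsilon_i\delta_i$. The condition of Mazumdar, Panaganti and Shi ensures that, after weighting, the margins cover the errors.

## A Further results on collapse in risk-averse matrix games

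This appendix collects the other consequences of the chain (1).

### A.1 Unbounded penalties and regularizers

The KL divergence and the log-barrier can be infinite on the boundary of the simplex. To include them, let $D_i$ and $\nu_i$ be convex, Borel and bounded below, with values in $(-\infty,\infty]$. We use the following conventions, which make the costs well defined.

- Player $i$ plays in the convex set $\{\nu_i<\infty\}$, and concavity of $H_i(q,\cdot)$ refers to the opponents' sets of this form.
- For each $\pi_{-i}$, some $q$ has $D_i(q,\pi_{-i})<\infty$, so $f_i$ is finite.
- A CCE has finite expected losses, meaning that $\nu_i(\pi_i)$ and $D_i(p_i,\pi_{-i})$ are integrable.

Then $g_i$ and $\delta_i$ are finite, and the first four lines of (1) hold as written. The fifth needs $\mathbb E H_i(q,\pi_j)\le H_i(q,\hat\pi_j)$. To obtain it, apply Jensen's inequality to the real-valued concave function $\min\{H_i(q,\cdot),M\}$ and let $M\to\infty$ by monotone convergence. The rest of the proof is unchanged, as are the proofs below.

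### A.2 Immediate corollaries

We first recover the two examples of [8]. Write $KL(q,y)=\sum_a q_a\log(q_a/y_a)$.

**Corollary 2.** *Let $n=2$ and $\xi_i=1/\tau_i$. Suppose that one of the following holds for both players:*

1. *$D_i(q,y)=KL(q,y)/\tau_i$ and $\nu_i(y)=-\sum_a\log y_a$;*
2. *$D_i(q,y)=KL(y,q)/\tau_i$ and $\nu_i(y)=\sum_a y_a\log y_a$.*

*If $\epsilon_1\epsilon_2\tau_1\tau_2\ge1$, then the players' mean profile in every CCE is an RQE.*

*Proof.* The KL divergence is jointly convex. In the first case,

$$\tau_iH_i(q,y)=\sum_aq_a\log q_a+\sum_a(1-q_a)\log y_a .$$

In the second case, $\tau_iH_i(q,y)=-\sum_ay_a\log q_a$. Both are concave in $y$, so Theorem 1 applies. $\square$

Since the proof never uses a case of equality, it also applies to approximate CCE.

**Corollary 3.** *Keep the hypotheses of Theorem 1, but suppose that the two inequalities of Definition 2 for index $i$ hold only up to additive errors with sum $r_i$. Then*

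$$\epsilon_jg_i+\xi_ig_j+(\epsilon_1\epsilon_2-\xi_1\xi_2)\,\delta_i\le\epsilon_jr_i+\xi_ir_j .$$

*In particular, $g_i\le r_i+(\xi_i/\epsilon_j)\,r_j$.*

*Proof.* The chain (1) now gives $g_i\le r_i+\xi_i\delta_j-\epsilon_i\delta_i$. Add $\epsilon_j$ times this inequality to $\xi_i$ times the one for player $j$. $\square$

For the empirical distribution of $T$ rounds of play, $r_i$ is the combined regret of player $i$ and her adversary, divided by $T$. Corollary 3 therefore turns any regret bounds into a rate for the time-averaged strategies.

For an exact CCE with $\epsilon_1\epsilon_2>\xi_1\xi_2$, the corollary gives $\delta_1=\delta_2=0$. Strict convexity of the regularizers then forces $\pi=\hat\pi$ almost surely. This parallels the results for strictly socially concave games in [6, 10].

### A.3 Collapse in $n$-player games

For general $n$, set $H_i(q,\pi_{-i})=D_i(q,\pi_{-i})-\sum_{j\ne i}\xi_{i,j}\nu_j(\pi_j)$.

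**Theorem 2.** *Suppose that each $D_i$ is jointly convex and that each $H_i(q,\cdot)$ is concave in $\pi_{-i}$. Suppose also that some weights $\lambda_1,\dots,\lambda_n>0$ satisfy*

$$\lambda_j\epsilon_j\ge\sum_{i\ne j}\lambda_i\xi_{i,j}\qquad\text{for all }j .$$

*Then for every CCE $\sigma$ of the $2n$-player game, $\hat\pi=\mathbb E_\sigma[\pi]$ is an RQE.*

*Proof.* With $\pi_{-i}$ in place of $\pi_j$, the chain (1) gives $g_i\le\sum_{j\ne i}\xi_{i,j}\delta_j-\epsilon_i\delta_i$. Therefore

$$\sum_i\lambda_ig_i\le\sum_j\Big(\sum_{i\ne j}\lambda_i\xi_{i,j}-\lambda_j\epsilon_j\Big)\delta_j\le0,$$

and every $g_i$ vanishes. $\square$

Equal weights give the theorem of [8, Appendix A.3]. That appendix introduces its constants through concavity in each $\pi_j$, but its proof uses joint concavity in $\pi_{-i}$, which is what we assume. Example 2 shows that separate concavity would not suffice.

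## B Sharpness of the conditions

In both examples each player has two actions. We identify $y\in\Delta_2$ with $y_1-y_2\in[-1,1]$, write $u_i$ for player $i$'s strategy, and take $\nu_i(u)=u^2/2$. Let $U$ be uniform on $\{-1,1\}$. When checking an agent's CCE condition, we omit terms that the agent's choice does not affect.

**Example 1.** We show that the conclusion of Theorem 1 can fail for any positive parameters with $\epsilon_1\epsilon_2<\xi_1\xi_2$. Let adversary $i$ choose $v_i\in[-1,1]$, and take $D_i=\xi_i(v_i-u_j)^2/2$. This penalty is jointly convex, and $\xi_i$ is the least constant making $H_i$ concave in $u_j$.

Choose $c_1,c_2\in(0,1]$ with $\epsilon_1/\xi_1<c_2^2/c_1^2<\xi_2/\epsilon_2$, and set

$$a_i=\frac{\xi_ic_j}{2c_i},\qquad b_i=\frac{\xi_ic_j^2-\epsilon_ic_i^2}{2}>0,\qquad R_i=\begin{pmatrix}a_i+b_i&-a_i+b_i\\-a_i-b_i&a_i-b_i\end{pmatrix}.$$

Then $\pi_i^TR_ip_i=a_iu_iv_i+b_iu_i$. Let $\sigma$ be the joint law of $u_i=c_iU$ and $v_i=c_jU$ for $i=1,2$.

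Player $i$ has expected loss $-b_i$, and a deviation to $x$ gives $-b_ix+\epsilon_ix^2/2\ge-b_i$. Her adversary has expected loss $\xi_ic_j^2/2$, and a deviation to $q$ gives $\xi_i(q^2+c_j^2)/2$. Thus $\sigma$ is a CCE with mean zero. However, for small $x>0$,

$$f_i^{\epsilon_i}(x,0)\le-b_ix+\Big(\frac{a_i^2}{\xi_i}+\epsilon_i\Big)\frac{x^2}{2}<0=f_i^{\epsilon_i}(0,0),$$

so the mean is not an RQE. This example concerns collapse of arbitrary CCE. It does not rule out other ways of computing an RQE below the threshold.

**Example 2.** We show that joint concavity in Theorem 2 cannot be replaced by separate concavity. Let $n=3$ and $\{i,j,k\}=\{1,2,3\}$. Let $w_i\in[-2,2]$ be the sum of adversary $i$'s two coordinates, and take

$$D_i=\tfrac12(w_i-u_j-u_k)^2,\qquad \pi_i^TR_ip_i=u_iw_i+u_i,\qquad \xi_{i,j}=1,\qquad\epsilon_i=2 .$$

Each $D_i$ is jointly convex, each $H_i$ is affine in $u_j$ and in $u_k$ separately, and $\epsilon_j=\sum_{i\ne j}\xi_{i,j}$.

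Let every coordinate of every agent equal $U$. A player has expected loss $-1$, and a deviation to $x$ gives $x^2-x\ge-1$. An adversary has expected loss $2$, and a deviation with sum $w$ gives $2+w^2/2$. This is a CCE with mean zero. Yet $f_i^{\epsilon_i}(x,0,0)=\tfrac32x^2-x$ is not minimized at $x=0$, so the mean is not an RQE.
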